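\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ag}{\mathrm{N}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\pun}{\mathsf{pun}}
\newcommand{\MP}{\mathsf{mp}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Pass}{\mathsf{Pass}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
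\newcommand{\up}[1]{\lceil #1\rceil_{\eta}}
\newcommand{\gapsi}{\textnormal{\textsc{Gap-SI}}}

\title{Designing Equilibria with Memory:\\
Near-Optimal Reward Machines Are Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In equilibrium design, a principal pays the players of a concurrent mean-payoff
game so that all Nash equilibria satisfy a temporal logic specification.
Gutierrez, Najib, Perelli and Wooldridge classified this problem for memoryless
rewards. They left open the case of rewards computed by a finite-state machine
of unbounded size. We show that in this case the least sufficient budget can be
computed to any precision, for any number of players, together with a machine
that achieves this precision. The corresponding decision problem is
2EXPTIME-complete for LTL and EXPTIME-complete for GR(1). For GR(1) with fixed
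numbers of players and actions, our algorithm is a fully polynomial additive
approximation scheme. It also handles social welfare constraints and a principal
who takes part in the game. As a consequence, non-cooperative rational synthesis
of finite-state leaders in mean-payoff games is decidable up to an arbitrarily
small error, for any number of followers. Earlier algorithms for that problem
handle a single follower.
\end{abstract}

\section{Introduction}

A concurrent system whose components pursue their own goals can be analysed as a
game, with the Nash equilibria standing for the behaviours that may occur. If
some of these behaviours are unacceptable, a \emph{principal} can try to remove
them by paying the players. Gutierrez, Najib, Perelli and Wooldridge
\cite{GNPW24} call this \emph{equilibrium design}. Their players have mean-payoff
goals, and their principal has a budget and a temporal logic formula. She
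\emph{strongly implements} the formula if the game with her payments has an
equilibrium and every equilibrium satisfies the formula.

The rewards in \cite{GNPW24} depend only on the current state. Since a mean-payoff
ignores finite prefixes, such rewards are of little use against a violation that
happens once. The authors point this out in their conclusions. They propose
rewards computed by a transducer, and observe that their methods do not apply,
because there is no bound on the transducers to be searched. The following
example shows what memory can achieve.

\begin{example}\label{ex:robots}
Two robots repeatedly meet in a corridor, and each either \emph{yields} or
\emph{pushes}. They get $3$ each if both yield, and $1$ each if both push.
Otherwise the one that pushes gets $4$ and the other gets $0$. The state records
the last pair of actions. The principal requires that nobody ever pushes.

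No memoryless scheme achieves this at any cost: putting a round of pushing in
front of an equilibrium outcome gives another equilibrium outcome. Memory does
not help if she can pay at most $2$ per round. A robot whose opponent always
pushes then earns at most $3$, and this threat sustains the play in which both
push once and then yield forever.

Any budget $\beta>2$ per round is enough. She pays $\beta/2$ to each robot until
someone pushes. If exactly one robot pushes in that round, she pays $\beta$ per
round to the \emph{other} robot for as long as it pushes back. In all other cases
she pays nothing. Each robot can now secure more than $3$ by yielding until the
other pushes, and pushing from then on. These two strategies form an equilibrium.
On every play with a push, some robot gets at most $3$: either the payments stop,
or the first pusher is pushed back forever. So no such play is an equilibrium
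outcome.
\end{example}

The example shows the main difficulty. To destroy a bad equilibrium, the
principal must offer some player a better alternative. The offer has to be
honoured whatever the others do, so it may create new bad equilibria, which call
for further offers. She must also leave one good equilibrium standing.

We prove that the least sufficient budget is nevertheless computable to any
precision, and we determine the complexity of computing it.
Table~\ref{tab:results} summarises the results. The machines that we construct
have bounded size, and remain correct for approximate equilibria and for players
with infinite memory. The same algorithm applies to \emph{non-cooperative rational
synthesis} \cite{KPV16}, whose decidability for mean-payoff games with several
followers is posed as an open problem in \cite[Open Problem~4]{Bri26}. We settle
its approximate form for Nash equilibria and finite-state leaders. All our
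algorithms have an error parameter. In particular, we do not decide whether the
optimal budget is attained.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Specification & Memoryless \cite{GNPW24} & Reward machines, error $\eps$\\
\midrule
LTL & PSPACE-c & 2EXPTIME-c (Thm.~\ref{thm:ltl})\\
GR(1) & $\Sigma_2^{\mathsf P}$-c & EXPTIME-c (Thm.~\ref{thm:gr1})\\
GR(1), fixed players and actions & & polynomial in $W/\eps$ (Cor.~\ref{cor:opt})\\
\bottomrule
\end{tabular}
\caption{Complexity of strong implementation. $W$ bounds the weights.}
\label{tab:results}
\end{table}

The proof rests on one observation. Along any play, only the best offer made so
far to each player matters, and he has either taken it or passed it up. A player
who has taken it has no reason to deviate. So a bad play is always destroyed by a
player who has passed up his best offer. The principal can therefore raise all
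offers slightly, and pay the difference only to the players who take them. This
turns arbitrarily small strict inequalities into inequalities with a known
margin. Given the margin, offers can be rounded and memory can be bounded.

\paragraph{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls logic, games and equilibria.
\item Section~\ref{sec:machines} defines reward machines and states the main theorem.
\item Section~\ref{sec:tests} solves an auxiliary class of two-player games.
\item Section~\ref{sec:strong} proves the main theorem.
\item Section~\ref{sec:opt} applies it to optimal budgets, social welfare and rational synthesis.
\item Section~\ref{sec:lower} gives matching lower bounds.
\item Section~\ref{sec:conc} discusses related and future work.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Temporal logic and automata.}
We use LTL with its standard semantics. A GR(1) formula has the form
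$\bigwedge_l\mathbf{GF}\psi_l\to\bigwedge_r\mathbf{GF}\chi_r$, where the $\psi_l$
and $\chi_r$ are Boolean. The \emph{parity condition} holds if the largest
priority seen infinitely often is even. An LTL formula $\varphi$ translates into a
deterministic parity automaton with $2^{2^{O(|\varphi|)}}$ states and
$2^{O(|\varphi|)}$ priorities \cite{VW94,Pit07}. For GR(1), $O(|\varphi|^2)$ states
and the priorities $0,1,2$ suffice: two cyclic counters wait for the $\psi_l$ and
the $\chi_r$ in turn, and emit $1$ and $2$ respectively on completing a cycle.
A parity game with $\ell$ vertices and priorities at most $p\ge1$ can be solved,
with positional winning strategies, in time $\ell^{O(p)}$ \cite{Zie98}.

\medskip\noindent\textbf{Games.}
A \emph{game} $\G$ has players $\Ag=\{1,\dots,n\}$, a finite set $\Ac$ of actions,
and a finite set $\St$ of states labelled with atomic propositions, with initial
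state $s_0$. At state $s$, player $i$ has a non-empty set $\Ac_i(s)\subseteq\Ac$ of
available actions. A transition function $\tr$, given as a table, maps $s$ and a
profile $\vec a$ of available actions to the next state. The game is
\emph{turn-based} if at each state at most one player has more than one action.

Each player has weights $w_i:\St\to\mathbb Q$. All numbers are written in binary.
The mean-payoff of a real sequence is
$\MP(r)=\liminf_{\ell}\frac1\ell\sum_{t<\ell}r_t$. The payoff of player $i$ on a
play $\pi=(s_0,\vec a^{\,0})(s_1,\vec a^{\,1})\cdots$ is
$\pay_i(\pi)=\MP(w_i(s_0)w_i(s_1)\cdots)$.

\medskip\noindent\textbf{Nash equilibrium.}
A strategy chooses an available action as a function of the past action profiles.
As in \cite{GNPW24}, strategies are deterministic and, unless stated otherwise,
finite-state. For $\xi\ge0$, a strategy profile is a \emph{$\xi$-equilibrium} if no
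player can gain more than $\xi$ by changing his own strategy. A \emph{Nash
equilibrium} is a $0$-equilibrium.

\medskip\noindent\textbf{Punishment values.}
Consider the zero-sum mean-payoff game in which, in each round, the opponents of
$i$ announce $\vec a_{-i}$ and then $i$ replies. Let $\pun_i(s)$ be its value from
$s$. In a finite zero-sum mean-payoff game, both sides have positional strategies
that are optimal from all positions \cite{EM79}. Let $\rho_i(s,\vec a_{-i})$ be
such a strategy for $i$, and put
\[
D_i(s,\vec a_{-i})=\max_{b\in\Ac_i(s)}\pun_i\bigl(\tr(s,(\vec a_{-i},b))\bigr).
\]
We use two facts.
\begin{itemize}
\item[(P1)] $D_i(s,\vec a_{-i})\ge\pun_i(s)$, and the reply
$\rho_i(s,\vec a_{-i})$ attains the maximum defining $D_i$.
\item[(P2)] A play from $s$ on which $i$ always follows $\rho_i$ pays him at least
$\pun_i(s)$.
\end{itemize}
Player $i$ \emph{forgoes} the value $\pun_i(s')$ on a play if, in some round, a
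different action of his would have led to $s'$. He is \emph{content} if his payoff
is at least every value that he forgoes. The next lemma is the standard
characterisation of equilibrium outcomes \cite{UW11,GNPW24}, in the form we need.

\begin{lemma}\label{lem:ne}
Let $\pi$ be an ultimately periodic play.
\begin{enumerate}
\item If no player $i$ forgoes a value above $\pay_i(\pi)+\xi$, then $\pi$ is the
outcome of a $\xi$-equilibrium.
\item If the action of $i$ attains $D_i$ in every round, and he follows $\rho_i$
from some round on, then he is content.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the players follow $\pi$. If one of them deviates, the others switch to
their optimal positional strategy against him. For (2), by (P1) the sequence
$\pun_i(s_t)$ is non-decreasing, and $\pun_i(s_{t+1})$ bounds the values forgone in
round $t$. By (P2), $\pay_i(\pi)\ge\pun_i(s_t)$ for all large $t$.
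\end{proof}

In particular, every turn-based game has a Nash equilibrium, in whose outcome each
player $i$ follows $\rho_i$.

\section{From Reward Schemes to Reward Machines}\label{sec:machines}

We allow the principal to act as well as to pay. The transition function takes one
more argument, a \emph{control action} from a finite set $\Ac_0$. The setting of
\cite{GNPW24} is the case $|\Ac_0|=1$. As proposed there, the principal uses a
transducer of the same kind as a strategy. In particular, it reads action profiles.

\begin{definition}
A \emph{reward machine} is a tuple $\M=\langle Q,q^0,\delta,\tau,\kappa\rangle$,
where $Q$ is a finite set, $q^0\in Q$, $\delta:Q\times\Ac^{\Ag}\to Q$,
$\tau:Q\to\Ac_0$ and $\kappa:Q\to\mathbb Q_{\ge0}^{\Ag}$. Its cost is
\[
\cost(\M)=\max_{q\in Q}\sum_{i\in\Ag}\kappa_i(q).
\]
The game $(\G,\M)$ has states $\St\times Q$ and starts at $(s_0,q^0)$. The profile
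$\vec a$ leads from $(s,q)$ to $(\tr(s,\tau(q),\vec a),\delta(q,\vec a))$. The
weight of $(s,q)$ for player $i$ is $w_i(s)+\kappa_i(q)$.
\end{definition}

\begin{remark}
One could instead require integer rewards, and charge the largest long-run average
payment over all plays. This gives the same optimal budgets. Rational rewards can
be made integral by carrying the fractional parts forward. Conversely, a machine
whose average payments are at most $\beta$ on every play owes at most
$\beta\ell+O(1)$ over any $\ell$ consecutive rounds. It can therefore keep bounded
debts and settle them at rate $\beta$. Neither change affects any mean-payoff.
\end{remark}

A \emph{specification} $\Phi$ consists of an LTL formula $\varphi$ and $m\ge0$
\emph{constraints}. These are functions of the state $s$ and the reward vector $k$,
of the form
\[
g_j(s,k)=u_j(s)+\sum_{i\in\Ag}\alpha_{ji}k_i ,
\]
with $u_j$ rational and $\alpha_{ji}\in\{-1,0,1\}$. A play of $(\G,\M)$ \emph{meets}
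$\Phi$ if it satisfies $\varphi$ and each $g_j$ has mean-payoff at least $0$ on it.
We write $\Phi^\eps$ for $\Phi$ with each $g_j$ replaced by $g_j+\eps$.

\begin{definition}[\textsc{Strong Implementation}]
A machine $\M$ \emph{strongly implements $\Phi$ with tolerance $\xi$} if
\begin{enumerate}
\item $(\G,\M)$ has a Nash equilibrium, and
\item the outcome of every $\xi$-equilibrium of $(\G,\M)$ meets $\Phi$.
\end{enumerate}
We omit the tolerance when it is $0$. We write $\beta^*(\G,\varphi)$ for the infimum
of the costs of the machines that strongly implement $\varphi$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an algorithm that takes $\G$, $\Phi$ and rationals $\beta,\xi\ge0$ and
$\eps>0$, and returns either a reward machine or \textnormal{NO}, with the following
properties.
\begin{enumerate}
\item If some machine of cost at most $\beta$ strongly implements $\Phi$ with
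tolerance $\xi$, then it returns a machine.
\item Any machine that it returns has cost at most $\beta+\eps$, and strongly
implements $\Phi^\eps$ with tolerance $\xi+\eps/(60n)$. This holds also if the
players may use infinite-state strategies.
\end{enumerate}
It runs in doubly exponential time, and in exponential time if $\varphi$ is in GR(1)
or is fixed. If in addition $n$, $m$ and $|\Ac|$ are fixed, it runs in time
polynomial in the input size and $W/\eps$. Here $W$ is the largest of $\beta$, $\xi$,
$\eps$ and all $|w_i(s)|$ and $|u_j(s)|$.
\end{theorem}

\section{Games with Tests}\label{sec:tests}

This section shows that a finite-state strategy with a margin on all its cycles can
be replaced by one that is found by solving a parity game.

Consider a finite graph whose vertex set $V$ is divided between Eve and Adam. Every
vertex has a successor and a priority in $\{0,\dots,p\}$, where $p\ge1$. We are given
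a non-empty finite set $\T$ of \emph{main tests} $V\to\mathbb Z^d$ and a non-empty
finite set $\Sd$ of \emph{side tests} $V\to\mathbb Z$. All entries lie in $[-R,R]$,
where $R\ge1$.

A test has \emph{deficit at most $B$} on a path if each of its coordinates has sum at
least $-B$ on every finite segment of the path. Put
\[
B_0=20(d+1)|V|(R+1)^3,\qquad B_h=(7|V|)^hB_0 .
\]
Let $\Pass(\T)$ be the set of plays that have a suffix on which some test in $\T$ has
deficit at most $B_{p+1}$. Define $\Pass(\Sd)$ likewise, and let $\Par$ be the parity
condition. Eve's objective is
\[
\Omega=\Pass(\T)\cap\bigl(\Par\cup\Pass(\Sd)\bigr).
\]

The \emph{graph} of a finite-state strategy of Eve consists of the reachable pairs of
a vertex and a memory state, with the moves that the strategy allows. A test is
\emph{ample} on such a graph if each of its coordinates has mean at least $1$ on every
cycle. A strongly connected subgraph always has at least one edge, and need not be
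maximal.

\begin{definition}
A finite-state strategy is \emph{certified} if the following holds for every strongly
connected subgraph $C$ of its graph. Some main test is ample on $C$, and if the
largest priority in $C$ is odd, then some side test is also ample on $C$.
\end{definition}

\begin{theorem}\label{thm:tests}
If Eve has a certified strategy from a vertex, then she wins $\Omega$ from it. The
game with objective $\Omega$ can be solved, with a finite-state winning strategy, in
time $(2|V|Rd\,|\T||\Sd|)^{O(dp^2)}$.
\end{theorem}

A \emph{subgame} is a set $U\subseteq V$ in which every vertex has a successor. Both
players are confined to $U$ when playing in it. The first lemma adapts Blackwell's
approachability strategy \cite{Bla56}.

\begin{lemma}\label{lem:blackwell}
Let $F:V\to\{-R,\dots,R\}^e$ with $e\le d+1$. Suppose that from each vertex of a
subgame $U$, Eve has a finite-state strategy in $U$ on whose graph $F$ is ample. Then
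from each vertex of $U$ she has a strategy in $U$ under which every segment of $\ell$
vertices has sum at least $\ell/2-B_0$ in each coordinate of $F$.
\end{lemma}

\begin{proof}
Let $\mathbf 1$ be the all-ones vector. For rational $\mu\ge0$, the mean-payoff game on
$U$ with weights $\mu\cdot(F-\mathbf 1)$ has non-negative value everywhere. So Eve has
a positional strategy $\sigma_\mu$ under which all cycles have non-negative weight.
By removing cycles, we see that every path consistent with $\sigma_\mu$ has weight at
least $-|V|(R+1)\|\mu\|_1$.

Eve plays in blocks of $J=4|V|(R+1)$ vertices, and keeps a vector $\mu$ that is
initially $0$. In each block she follows $\sigma_\mu$. She then replaces $\mu$ by the
positive part $\mu'$ of $\mu+Y$, where $Y$ is the sum of $\frac12\mathbf 1-F$ over the
block. We have
\[
\mu\cdot Y\le\Bigl(-\frac J2+|V|(R+1)\Bigr)\|\mu\|_1=-\frac J4\|\mu\|_1 ,
\]
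and hence
\[
\|\mu'\|_2^2\le\|\mu\|_2^2-\frac J2\|\mu\|_2+eJ^2(R+1)^2 .
\]
So $\|\mu\|_2$ does not increase when it is at least $2eJ(R+1)^2$. It never increases
by more than $eJ(R+1)$. Thus $\|\mu\|_2\le3eJ(R+1)^2$ throughout.

The sum of $\frac12\mathbf 1-F$ over consecutive whole blocks is at most the value of
$\mu$ after the last of them, in each coordinate. Two partial blocks add at most
$2J(R+1)$. The total is at most $5eJ(R+1)^2\le B_0$.
\end{proof}

Call a subgame $U$ \emph{certified} if Eve has a certified strategy in $U$ from each of
its vertices. Call it \emph{$T$-certified} if these strategies can be chosen so that
the main test $T$ is ample on their whole graphs. Both properties survive the removal
of an attractor of Eve. Indeed, she cannot leave the complement of an attractor, so
the graphs of her strategies only shrink.

We decompose a certified subgame $U=U_1$ as follows. While $U_j$ is non-empty, take a
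certified strategy in $U_j$ and a bottom strongly connected component $C_j$ of its
graph. Let $K_j\subseteq U_j$ be the projection of $C_j$. Remove Eve's attractor of
$K_j$ from $U_j$ to obtain $U_{j+1}$. Each $K_j$ is a subgame that Adam cannot leave
within $U_j$. From each vertex of $K_j$, Eve has a strategy in $K_j$ whose graph is
$C_j$. If $U$ is $T$-certified, we choose the strategies so that $T$ is ample on every
$C_j$.

Strategies in the subgames $K_j$ can be \emph{glued}. Eve uses the attractor strategies
outside $\bigcup_jK_j$, and starts her strategy for $K_j$ on entering $K_j$. Adam can
interrupt this only by moving to an attractor of smaller index. So a play enters each
$K_j$ at most once, visits each vertex outside $\bigcup_jK_j$ at most once, and ends up
following one of the given strategies forever.

\begin{lemma}\label{lem:priorities}
Let $h\le p+1$, and let $U$ be a $T$-certified subgame whose priorities are less than
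$h$. From each vertex of $U$, Eve has a strategy in $U$ all of whose plays have
$T$-deficit at most $B_h$ and lie in $\Par\cup\Pass(\Sd)$.
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$ the set $U$ is empty. For $h>0$, decompose $U$. It
suffices to obtain the conclusion in each $K=K_j$ with deficit $6B_{h-1}$, since gluing
then gives deficit at most $6|V|B_{h-1}+|V|R\le B_h$.

Suppose that the largest priority in $K$ is odd. Then some side test $S$ is ample on
$C_j$, and we apply Lemma~\ref{lem:blackwell} to $F=(T,S)$.

Suppose that it is even. Let $X$ be the set of vertices of $K$ with this priority, and
let $U'$ be $K$ without Eve's attractor of $X$. The induction hypothesis applies to
$U'$ with $h-1$. Put $b=B_{h-1}+|V|R+B_0\le3B_{h-1}$. Eve repeats the following three
phases.
\begin{enumerate}
\item As long as the play is in $U'$, she follows the inductive strategy.
\item She attracts the play to $X$. This takes at most $|V|$ vertices.
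\item She follows the strategy of Lemma~\ref{lem:blackwell} for $T$ in $K$, for $2b$
vertices.
\end{enumerate}
In each coordinate, the first two phases lose at most $B_{h-1}+|V|R$, and the third
gains at least that much. So a complete repetition has non-negative sum. A segment
inside one repetition has sum at least $-b$. Hence the deficit is at most
$2b\le6B_{h-1}$. If there are infinitely many repetitions, then $X$ is visited
infinitely often and the play is in $\Par$. Otherwise a suffix of the play follows the
inductive strategy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
The vertices reachable under a certified strategy form a certified subgame that Adam
cannot leave. Decompose it. Some main test $T_j$ is ample on $C_j$, so $K_j$ is
$T_j$-certified. Apply Lemma~\ref{lem:priorities} to each $K_j$ and glue the
strategies. Since $\Omega$ is prefix-independent, the result wins $\Omega$.

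For the algorithm, we recognise $\Pass(\T)$ by a deterministic automaton. It stores a
test $T$ and a vector $\mu\in\{0,\dots,B_{p+1}\}^d$. On reading a vertex $y$, it replaces
$\mu$ by the positive part of $\mu-T(y)$. If an entry exceeds $B_{p+1}$, the automaton
\emph{fails}: it resets $\mu$ to $0$ and moves to the next test in a fixed cyclic order.
A play is in $\Pass(\T)$ exactly when there are finitely many failures. We treat $\Sd$
in the same way.

Take the product of the game with both automata. When the first automaton fails, emit
an odd priority greater than $p$. Otherwise, when the second fails, emit the largest
priority seen since its previous failure. In all other steps emit $0$. This is a parity
game for $\Omega$, with $O(p\,|V||\T||\Sd|(B_{p+1}+1)^{d+1})$ vertices and priorities at
most $p+2$. Solving it gives the stated bound.
\end{proof}

\section{Equilibrium Design: Strong Implementation}\label{sec:strong}

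We now prove Theorem~\ref{thm:main}. After scaling, we may assume that $W=1$. Put
$\eta=\eps/(30n)$, and let $\Lambda$ be the set of multiples of $\eta$ in $[-3,3]$. We
write $\up{x}$ for the least multiple of $\eta$ that is at least $x$. Fix a deterministic
parity automaton for $\varphi$.

\subsection{The Offer Game}

For each $v\in\Lambda^{\Ag}$ we define a game with tests $\mathcal H_v$. Eve plays the
principal, and Adam chooses the actions of all the players. The vector $v$ separates the
payoffs in the intended equilibrium from the payoffs of deviators.

A vertex of Eve records the state $s$ of $\G$, the state of the automaton after reading
the labels so far, the last action profile, and a \emph{mode} $(z,A,\theta)$. The mode
has three parts.
\begin{itemize}
\item The vector $z\in\Lambda^{\Ag}$ records the best offer made so far to each player.
\item The set $A\subseteq\Ag$ contains the players who currently \emph{hold} that offer.
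\item The flag $\theta\in\Ag\cup\{\top,\bot\}$ is $\top$ while the intended equilibrium is
followed, is $i$ while player $i$ is being punished for leaving it, and is $\bot$ otherwise.
\end{itemize}
Initially $s=s_0$, $z_i=\up{-2}+6\eta<-1$ for all $i$, $A=\varnothing$ and $\theta=\top$.

In each \emph{round}, Eve first chooses:
\begin{itemize}
\item a control action $a_0$, and a \emph{recommended} profile $\vec a^{\,*}$ of available actions;
\item a reward vector $k$ of non-negative multiples of $\eta$, with $\sum_ik_i\le\beta+\eps$;
\item for every $i$ and every available $\vec a_{-i}$, an \emph{offer}, consisting of a level
$c_i(\vec a_{-i})\in\Lambda$ with $c_i(\vec a_{-i})\ge z_i$ and a reply
$b_i(\vec a_{-i})\in\Ac_i(s)$.
\end{itemize}
This leads to a vertex of Adam, which records her vertex and her choice. Adam then picks an
available profile $\vec a$. The state becomes $\tr(s,a_0,\vec a)$, and the mode is updated by
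\[
z_i'=c_i(\vec a_{-i}),\qquad
i\in A'\iff a_i=b_i(\vec a_{-i})\ \text{ and }\ (i\in A\text{ or }z_i'>z_i),
\]
\[
\theta'=\begin{cases}
\top&\text{if }\theta=\top\text{ and }\vec a=\vec a^{\,*},\\
i&\text{if }\vec a_{-i}=\vec a^{\,*}_{-i},\text{ and either }\theta=i\text{ or }
(\theta=\top\text{ and }a_i\ne a_i^*),\\
\bot&\text{otherwise.}
\end{cases}
\]
Every vertex has the priority of its automaton state.

The levels never decrease. While they are constant, $A$ can only shrink. The flag changes at
most twice. Hence the mode is constant on every cycle, and is eventually constant on every play.

It remains to define the tests. At a vertex of Adam, put
\[
h_i=w_i(s)+k_i,\qquad f_i=z_i-\xi-\eta-h_i .
\]
Call a probability vector \emph{coarse} if its entries are multiples of $1/L$, where
$L=\lceil8(n+1)/\eta\rceil$. There is a main test for each choice of coarse vectors
$\lambda^1,\dots,\lambda^m$ on $\{0\}\cup\Ag$. Its $d=2n+m$ coordinates have the following
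\emph{values}.
\begin{itemize}
\item[(a)] For each $i$: the value is $h_i-z_i$ if $i\in A$, and $1$ otherwise.
\item[(b)] For each $i$: the value is $h_i-v_i$ if $\theta=\top$, is $v_i-h_i$ if $\theta=i$,
and is $1$ otherwise.
\item[(c)] For each $j\le m$: the value is
$\lambda^j_0\,(g_j(s,k)+\eps)+\sum_{i\in\Ag}\lambda^j_if_i$.
\end{itemize}
There is a side test for each coarse vector $\lambda$ on $\Ag$, with value $\sum_i\lambda_if_i$.

The entry of a test is $\lfloor\text{value}/\eta\rfloor$ at Adam's vertices, and $0$ at Eve's.
All values, all $f_i$ and all $g_j+\eps$ lie in $[-8,8]$, so we can take $R=\lceil8/\eta\rceil$.
We shall use two consequences of these definitions.
\begin{itemize}
\item[(T1)] If a test has finite deficit on a suffix of a play, then each of its values has
mean-payoff at least $0$ over the rounds of that play.
\item[(T2)] Suppose that all values of a test have mean at least $3\eta$ per round on every cycle
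of a graph. Then the test is ample on that graph.
\end{itemize}

\begin{algorithm}[t]
\caption{Algorithm for \textsc{Strong Implementation}}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{input:} $(\G,\Phi,\beta,\xi,\eps)$
\For{each $v\in\Lambda^{\Ag}$}
  \State Build $\mathcal H_v$ and solve it for $\Omega$, using Theorem~\ref{thm:tests}
  \If{Eve has a winning strategy}
    \State \textbf{return} the machine that runs this strategy and outputs its choices of $a_0$ and $k$
  \EndIf
\EndFor
\State \textbf{return} NO
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and Complexity}

\begin{lemma}\label{lem:sound}
Any machine $\M$ returned by Algorithm~\ref{alg:main} satisfies part~(2) of
Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Its cost is at most $\beta+\eps$ by construction. Every play of $(\G,\M)$ corresponds to a play
in $\Omega$. So, by (T1), the values of some main test have non-negative mean-payoff on it. The
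argument below applies to finite-state and to arbitrary strategies alike.

\emph{An equilibrium exists.} Let all players always play the recommended actions. Then
$\theta=\top$ forever, and by (b) player $i$ gets at least $v_i$. If he alone deviates, then
$\theta=i$ from that round on, and by (b) he gets at most $v_i$.

\emph{All equilibria are good.} Let $\vec\sigma$ be a $(\xi+\eta/2)$-equilibrium, where
$\eta/2=\eps/(60n)$. Let $\pi$ be its outcome, and let $z$ be the final vector of levels on $\pi$.
We claim that
\begin{equation}\label{eq:content}
\pay_i(\pi)\ge z_i-\xi-\eta/2\qquad\text{for every }i\in\Ag .
\end{equation}
This is clear if the level of $i$ is never raised, since then $z_i<-1$. Otherwise, consider the
last round in which it is raised. From that round on, let $i$ play the reply $b_i(\vec a_{-i})$,
where $\vec a_{-i}$ is what $\vec\sigma_{-i}$ is about to play. This deviation is finite-state if
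$\vec\sigma$ is. It puts $i$ in $A$ at level $z_i$. He then stays in $A$, and his level does not
decrease. By (a) he gets at least $z_i$, which proves \eqref{eq:content}.

By \eqref{eq:content}, the averages of each $f_i$ along $\pi$ have upper limit at most $-\eta/2$.
So no side test has non-negative mean-payoff, and the play must be in $\Par$. Thus
$\pi\models\varphi$. For the same reason, coordinate (c) can have non-negative mean-payoff only if
$\lambda^j_0>0$ and $g_j+\eps$ has non-negative mean-payoff. Hence $\pi$ meets $\Phi^\eps$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that a machine $\M$ of cost at most $\beta$ strongly implements $\Phi$ with tolerance
$\xi$. Then Eve has a certified strategy in $\mathcal H_v$ for some $v$.
\end{lemma}

\begin{proof}
In this proof $\pay_i$, $\pun_i$, $D_i$ and $\rho_i$ refer to $(\G,\M)$. All payoffs and punishment
values of this game lie in $[-1,2]$. Fix a Nash equilibrium $\vec\sigma^*$ of it, with outcome
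$\pi^*$, and put
\[
v_i=\up{\pay_i(\pi^*)}+16\eta .
\]

\emph{The strategy.} Eve runs $\M$ and $\vec\sigma^*$ on the profiles chosen by Adam, so she knows
the current state $y=(s,q)$ of $(\G,\M)$. She also keeps numbers $\zeta_i$, initially $-2$, which
she updates in each round by
\[
\zeta_i'=\max\{\zeta_i,\ D_i(y,\vec a_{-i})\}.
\]
These numbers take finitely many values, so her memory is finite. She plays the control action
$\tau(q)$ and recommends the profile prescribed by $\vec\sigma^*$. Her offers and rewards are
\begin{gather*}
c_i(\vec a_{-i})=\up{\max\{\zeta_i,D_i(y,\vec a_{-i})\}}+6\eta,\qquad
b_i(\vec a_{-i})=\rho_i(y,\vec a_{-i}),\\
k_i=\up{\kappa_i(q)}+\begin{cases}
21\eta&\text{if }\theta=\top,\\
11\eta&\text{if }\theta\ne\top\text{ and }i\in A,\\
0&\text{otherwise.}
\end{cases}
\end{gather*}
These moves are legal, because $0\le k_i-\kappa_i(q)\le22\eta$ and $z_i=\up{\zeta_i}+6\eta$ at all
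times. In particular,
\begin{equation}\label{eq:level}
\zeta_i+6\eta\le z_i\le\zeta_i+7\eta .
\end{equation}
The strategy maintains the invariant
\begin{equation}\label{eq:inv}
i\in A\ \Longrightarrow\ \pun_i(y)\ge\zeta_i .
\end{equation}
To see this, suppose that $i\in A'$. Then $i$ has played $\rho_i$, so
$\pun_i(y')=D_i(y,\vec a_{-i})$ by (P1). If $z_i'>z_i$, this value exceeds $\zeta_i$. If $i\in A$,
it is at least $\pun_i(y)\ge\zeta_i$. In both cases it equals $\zeta_i'$.

\emph{Strongly connected subgraphs.} Let $C$ be a strongly connected subgraph of the graph of this
strategy. The mode and $\zeta$ are constant on $C$. For a closed walk $\gamma$ in $C$, let
$\pi_\gamma$ be a play of $(\G,\M)$ obtained by reaching $\gamma$ and repeating it forever. Put
$x_i(\gamma)=\pay_i(\pi_\gamma)$. No value that $i$ forgoes on $\pi_\gamma$ exceeds $\zeta_i$. If
$i\in A$, then $i$ follows $\rho_i$ throughout $\gamma$, so (P2) and \eqref{eq:inv} give
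\begin{equation}\label{eq:holder}
x_i(\gamma)\ge\zeta_i\qquad\text{for all }i\in A .
\end{equation}
Let $I=\Ag\setminus A$. By \eqref{eq:holder}, Lemma~\ref{lem:ne}(1) and the assumption on $\M$,
\begin{equation}\label{eq:key}
\text{if }x_i(\gamma)\ge\zeta_i-\xi\text{ for all }i\in I,\text{ then }\pi_\gamma\text{ meets }\Phi .
\end{equation}
Only players who do not hold an offer appear in \eqref{eq:key}. Outside the mode $\theta=\top$, these
players receive no bonus.

We now find tests whose values have mean at least $3\eta$ per round on every closed walk $\gamma$ in
$C$. By (T2), such tests are ample on $C$. Below, a bar denotes the mean per round on $\gamma$.

\emph{Coordinates (a) and (b).} If $i\in A$, then \eqref{eq:holder} and \eqref{eq:level} give
$\bar h_i\ge\zeta_i+11\eta\ge z_i+4\eta$. If $\theta=\top$, then $\pi_\gamma=\pi^*$, so
$\bar h_i\ge\pay_i(\pi^*)+21\eta\ge v_i+4\eta$. If $\theta=i$, then all the other players follow
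$\vec\sigma^*$ on $\pi_\gamma$. Since $\vec\sigma^*$ is a Nash equilibrium,
$x_i(\gamma)\le\pay_i(\pi^*)$. Hence $\bar h_i\le\pay_i(\pi^*)+12\eta\le v_i-4\eta$.

\emph{Coordinates (c).} Fix $j$, and let $x_0(\gamma)$ be the mean-payoff of $g_j$ on $\pi_\gamma$,
computed with the rewards of $\M$. Changing to Eve's rewards alters it by at most $22n\eta$. Since
$\eps=30n\eta$,
\begin{equation}\label{eq:g}
\bar g_j+\eps\ge x_0(\gamma)+4\eta .
\end{equation}
If $\theta=\top$, then $x_0(\gamma)\ge0$ because $\pi^*$ meets $\Phi$, and we take $\lambda^j_0=1$.

Suppose that $\theta\ne\top$. For $i\in I$ we have $k_i\le\kappa_i(q)+\eta$, so \eqref{eq:level} gives
\begin{equation}\label{eq:f}
\bar f_i\ge\bigl(\zeta_i-\xi-x_i(\gamma)\bigr)+4\eta .
\end{equation}
Consider the vectors, indexed by $\{0\}\cup I$,
\[
e(\gamma)=\Bigl(x_0(\gamma),\ \bigl(\zeta_i-\xi-x_i(\gamma)\bigr)_{i\in I}\Bigr).
\]
By \eqref{eq:key}, none of them has all entries negative. Their convex hull $P$ is the polytope spanned
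by the vectors of the simple cycles of $C$. Every point of $P$ is a limit of vectors $e(\gamma)$:
repeat the simple cycles in the right proportions, and join them by paths of bounded length. Hence $P$
misses the open negative orthant. By separation, there is a probability vector $\lambda$ on
$\{0\}\cup I$ with $\lambda\cdot e(\gamma)\ge0$ for all $\gamma$. By \eqref{eq:g} and \eqref{eq:f},
coordinate (c) has mean at least $4\eta$ with these coefficients. Choose a coarse $\lambda^j$ within
$1/L$ of $\lambda$ in each entry. This changes the mean by at most $8(n+1)/L\le\eta$.

\emph{The side test.} Suppose that the largest priority in $C$ is odd. Then $\theta\ne\top$, because
$\pi^*\models\varphi$. If $\gamma$ passes through a vertex of that priority, then $\pi_\gamma$ violates
$\varphi$. By \eqref{eq:key}, we then have $\zeta_i-\xi-x_i(\gamma)>0$ for some $i\in I$. In particular,
$I$ is non-empty.

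Repeat the previous argument with the entry $x_0$ omitted. The walks that approximate a point of $P$ can
be chosen to pass through a vertex of the largest priority, so $P$ again misses the open negative
orthant. Separation, \eqref{eq:f} and rounding give a coarse $\lambda$ on $\Ag$ with
$\sum_i\lambda_i\bar f_i\ge3\eta$ on every closed walk in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemma~\ref{lem:complete} and Theorem~\ref{thm:tests}. Part (2) is
Lemma~\ref{lem:sound}.

For the running time, let the automaton have $N_\varphi$ states and priorities at most $p$. Let $\Pi$ be
the largest number of available profiles at a state. It is at most the input size, and at most $|\Ac|^n$.
With $W=1$, both $|\Lambda|$ and $R$ are $O(n/\eps)$, and $L=O(n^2/\eps)$. There are $|\Lambda|^n$ games
to solve, and each has
\[
|V|\le|\St|\,|\Ac_0|\,N_\varphi\,(2n|\Ac|/\eps)^{O(n\Pi)},\qquad
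|\T||\Sd|\le(L+1)^{(n+1)(m+1)},\qquad d=2n+m .
\]
Substitute these into Theorem~\ref{thm:tests}. For LTL, both $p$ and $\log N_\varphi$ are at most
exponential, so the time is doubly exponential. For GR(1) or a fixed formula, $p$ is constant and
$N_\varphi$ is polynomial, so the time is exponential. If $n$, $m$ and $|\Ac|$ are also fixed, all the
exponents are constant.
\end{proof}

\section{Optimality, Social Welfare and Rational Synthesis}\label{sec:opt}

\subsection{Optimal Budgets}

\begin{corollary}\label{cor:opt}
Let $W>0$ bound the absolute weights of $\G$. Then $\beta^*(\G,\varphi)$ is finite if and only if some
play of $\G$ satisfies $\varphi$. In that case, given $0<\eps\le W$, one can compute a machine of cost at
most $\beta^*(\G,\varphi)+\eps$ that strongly implements $\varphi$. The time bounds of
Theorem~\ref{thm:main} apply.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, we find an ultimately periodic play $\pi\models\varphi$
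in the product of $\G$ with the automaton. Consider the machine that plays the control actions of $\pi$
and pays each player $3W$ per round, with one exception. The players who deviate in the first round in
which $\pi$ is left are never paid again. Each player can secure $2W$, while a first deviator gets at
most $W$. So $\pi$ is the unique equilibrium outcome, and $\beta^*\le3nW$.

Now bisect the interval $[0,3nW]$, calling Theorem~\ref{thm:main} with error $\eps/2$. The answer NO at
$\beta$ shows that $\beta^*\ge\beta$. Any other answer gives a machine of cost at most $\beta+\eps/2$. We
stop when the interval has length at most $\eps/2$.
\end{proof}

By letting $\eps$ tend to $0$, we can also decide whether a given budget $\beta$ is sufficient, provided
that $\beta\ne\beta^*$.

\subsection{Social Welfare}

The two welfare requirements studied in \cite{GNPW24} are constraints in our sense. Utilitarian welfare
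at least $t$ is the constraint $\sum_i(w_i(s)+k_i)-t$. Egalitarian welfare at least $t$ is given by the
$n$ constraints $w_i(s)+k_i-t$. Similarly, $t-\sum_ik_i$ bounds the money actually spent in equilibrium.
If the principal has her own weights $w_0$, then $w_0(s)-\sum_ik_i-t$ bounds her net payoff from below.
Bisection on $t$ gives the following.

\begin{corollary}\label{cor:welfare}
Fix one of these four criteria, and suppose that some machine of cost at most $\beta$ strongly implements
$\varphi$. Then one can compute a machine of cost at most $\beta+\eps$ that strongly implements $\varphi$,
and whose worst equilibrium is at most $\eps$ worse than the best guarantee obtainable in this way at cost
$\beta$.
\end{corollary}

\subsection{Rational Synthesis}

A machine of cost $0$ is simply a finite-state strategy of a \emph{leader}, who chooses the control
actions. The players are her \emph{followers}. Non-cooperative rational synthesis asks for a leader
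strategy that is good against every equilibrium of the followers.

\begin{corollary}\label{cor:synthesis}
Let $\G$ be a turn-based game with any number of followers, and let $w_0$ be the leader's weights. Given
$\varphi$, a threshold $t$ and rationals $0<\eps\le\xi$, an algorithm does one of the following.
\begin{enumerate}
\item It computes a finite-state leader strategy under which every $(\xi-\eps)$-equilibrium satisfies
$\varphi$ and gives the leader at least $t-\eps$.
\item It correctly reports that no finite-state leader strategy guarantees $\varphi$ and payoff $t$ against
all $\xi$-equilibria.
\end{enumerate}
The same holds with Nash equilibria in both items if, in (1), the leader may pay the followers a total of
$\eps$ per round.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\beta=0$ and the single constraint $w_0(s)-t$. A Nash equilibrium always
exists in a turn-based game, so the answer NO gives (2). With $\xi=0$, this proves the last statement.

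For the first statement, take the returned machine and set its rewards to $0$. On every play, this lowers
each follower's payoff by an amount in $[0,\eps]$. So every $(\xi-\eps)$-equilibrium without the rewards is
a $\xi$-equilibrium with them.
\end{proof}

\section{Equilibrium Design: Lower Bounds}\label{sec:lower}

\begin{definition}[\gapsi]
Given a game $\G$, a formula $\varphi$, and rationals $\beta,\eps>0$ such that $\beta^*(\G,\varphi)$ lies
outside $[\beta,\beta+\eps]$:
\begin{center}
Is it the case that $\beta^*(\G,\varphi)<\beta$?
\end{center}
\end{definition}

Theorem~\ref{thm:main} solves this problem, since it returns a machine exactly on the positive instances.
This gives the upper bounds below. Both lower bounds use turn-based games without control actions.

\begin{theorem}\label{thm:ltl}
\gapsi{} with LTL specifications is 2EXPTIME-complete. It is hard already for two players, weights in
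$\{0,-1\}$, and fixed $\beta$ and $\eps$.
\end{theorem}

\begin{proof}
LTL realisability is 2EXPTIME-complete, and the winner of the associated game has a finite-state winning
strategy \cite{PR89,Ros92}. By setting the propositions one at a time, we obtain a turn-based game of
polynomial size between a controller $C$, with an LTL objective $\psi$, and an environment $E$. Every cycle
of this game contains a state of $C$. Give both players weight $0$ everywhere. At each state of $C$, add a
move to a sink $\mathit{abort}$ that has weight $-1$ for both. Let
$\varphi=\psi\wedge\mathbf G\neg\mathit{abort}$.

Suppose that $C$ wins. Pay him any $\delta>0$ per round for as long as he follows his winning strategy. He
can secure $\delta$, so he follows it in every equilibrium. Together with any strategy of $E$, it is an
equilibrium. Thus $\beta^*=0$.

Suppose that $E$ wins with a strategy $\omega$, and let $\cost(\M)<1$. In $(\G,\M)$, let $C$ play a best reply
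to $\omega$, and let him abort if $E$ ever departs from $\omega$. Aborting gives both players a negative
payoff, whereas all other plays give non-negative payoffs. So the best reply does not abort, and $E$ does not
gain by deviating. This equilibrium violates $\psi$. Thus $\beta^*\ge1$.
\end{proof}

The next reduction uses a sequence of offers to store a counter.

\begin{theorem}\label{thm:gr1}
\gapsi{} with GR(1) specifications is EXPTIME-complete. It is hard already for six players, two actions, and
the formula $\mathbf{GF}\,\mathit{good}$.
\end{theorem}

\begin{proof}
A \emph{countdown game} consists of a finite graph whose edges have positive integer labels, an initial
vertex, and a target $K\ge1$ written in binary. We may assume that all labels are at most $K$. In each round
$C$ either stops, or chooses the label $d$ of an edge leaving the current vertex. Then $E$ moves along an edge
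with that label. Player $C$ wins if he stops when the chosen labels sum to exactly $K$. Deciding the winner is
EXPTIME-complete \cite{JLS08}. Put
\[
b=K+2,\qquad H=2b,\qquad\gamma=\frac1{8b},\qquad\delta=\frac\gamma2 .
\]
We construct a game in which $\beta^*\le b+\delta$ if $C$ wins, and $\beta^*\ge b+\gamma$ otherwise.

\emph{The game.} The players are $C$, $E$ and $1,2,3,4$. Players $1$ and $2$ will prevent the sum from being
too small. Players $3$ and $4$ will prevent it from being too large.

The gadget $\Mix(i,j,e)$ consists of two states, between which player $i$ moves freely forever. The weights
$(w_i,w_j)$ of these states are $(0,b+e)$ and $(-b,e)$. The other two numbered players have weight $H$ there,
and $C$ and $E$ have weight $0$.

At the initial state, player $1$ either moves to a sink $\mathit{good}$ or enters the \emph{main line}. Each
round of the main line has six steps:
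\begin{enumerate}
\item $C$ moves to a sink $\mathit{end}$, or chooses a label $d$;
\item $E$ chooses an edge with label $d$;
\item player $2$ goes on, or exits to $\Mix(2,1,-d)$;
\item player $1$ goes on, or exits to $\Mix(1,2,0)$;
\item player $4$ goes on, or exits to $\Mix(3,4,d)$;
\item player $3$ goes on, or exits to $\Mix(4,3,0)$.
\end{enumerate}
We split the first two steps into binary choices. Each move into or along the main line is followed by a state
at which $C$ may move to a sink $\mathit{abort}$. The remaining weights are as follows.
\[
\begin{array}{lccccc}
&w_1&w_2&w_3&w_4&w_C,\ w_E\\\hline
\mathit{good}&1-b&0&0&0&0\\
\text{initial state and main line}&0&0&H&H&0\\
\mathit{end}&K+\frac12&K+\frac12&K+\frac12-b&H&0\\
\mathit{abort}&-H&-H&H&H&-H
\end{array}
\]

\emph{Suppose that $C$ wins.} Fix a winning strategy. The machine pays $C$ the amount $\delta$ per round for as
long as he obeys it and does not abort. It pays $b$ per round to player $1$ at $\mathit{good}$, and to player $3$
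at $\mathit{end}$.

In $\Mix(i,j,e)$, to \emph{offer} $o\in(0,b]$ means the following. The machine prescribes a periodic pattern on
which $w_i$ has mean $o-b$, and pays $b$ per round to $i$ for as long as he follows it. If he follows it, he gets
$o$ and player $j$ gets $o+e$. Otherwise he gets at most $0$. So he follows it in any equilibrium that reaches
the gadget.

Number the exits of steps 3 and 4 along a play by $t=1,2,\dots$, and number those of steps 5 and 6 in the same
way. Let $S_t$ be the sum of the labels chosen before exit $t$, with $S_0=0$. While $C$ obeys, we have $S_t\le K$
and $t\le2K$. The machine then offers
\[
o_t=1+S_t-t\delta\quad\text{in steps 3 and 4},\qquad
o_t'=S_{t-1}+t\delta\quad\text{in steps 5 and 6}.
\]
Once $C$ has disobeyed, it pays $b$ per round unconditionally to the player who moves in a gadget. The cost is
$b+\delta$. Put $o_0=1$, which is the payoff of player $1$ at $\mathit{good}$.

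Player $C$ can secure $\delta$, so he obeys in every equilibrium. An equilibrium outcome that enters the main
line must therefore take an exit, or reach $\mathit{end}$ with sum $K$. Each case is impossible.
\begin{itemize}
\item At exit $t$ of step 3 or 4, the other player of the pair $\{1,2\}$ gets $o_{t-1}-\delta$. He could have
secured $o_{t-1}$ at his previous move.
\item At exit $t$ of step 5 or 6, the exiting player gets $S_t+t\delta$. By never exiting, and following any
pattern prescribed to him, he secures $S_t+(t+1)\delta$. Indeed, every later offer to him is at least this large,
and every other continuation gives him at least $K+\frac12$.
\item At $\mathit{end}$ after $r$ rounds, player $1$ gets $K+\frac12$. He could have secured
$o_{2r}=K+1-2r\delta$, which is larger.
\end{itemize}
Since the game is turn-based, it has an equilibrium, and every equilibrium reaches $\mathit{good}$.

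\emph{Suppose that $E$ wins.} Assume, for a contradiction, that a machine $\M$ of cost at most $b+\gamma$ strongly
implements the formula. By Lemma~\ref{lem:ne}(1), some player fails to be content on each ultimately periodic play
of $(\G,\M)$ that avoids $\mathit{good}$. On such a play ending in $\Mix(i,j,e)$, the identity $w_j=w_i+b+e$ gives
\begin{equation}\label{eq:mix}
\pay_j\ge\pay_i+e-\gamma .
\end{equation}

Follow the main line, with $C$ playing $\rho_C$, with $E$ playing his winning strategy, and with the numbered
players going on. Player $C$ never aborts, since he can secure $0$. He is content on every play considered below,
by Lemma~\ref{lem:ne}(2). A state at which $C$ can abort has negative punishment value for $E$ and for players $1$
and $2$. So $E$ is content on these plays too.

We prove the following by induction along the main line. Here $S$ is the sum of the labels after $r$ rounds.
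\begin{itemize}
\item[(i)] Every value forgone so far by player $1$ or $2$ is at most $1+S+(2r+1)\gamma$.
\item[(ii)] Every move so far by a player $i\in\{3,4\}$ attains $D_i$. If $r\ge1$, the current value of $\pun_3$ is
at least $S-2r\gamma$.
\end{itemize}
Initially the only forgone value is that of $\mathit{good}$, which is at most $1+\gamma$.

Consider step 3 or 4, with gadget $\Mix(i,j,e)$, where $e\le0$. Let $Z\ge1$ bound the values forgone so far by
players $1$ and $2$. Suppose that $\pun_i>Z-e+\gamma$ at the entry of the gadget. Let $i$ exit and then follow
$\rho_i$. He is content. By \eqref{eq:mix}, player $j$ gets more than $Z$ and is content as well. Players $3$ and
$4$ are content by (ii) and Lemma~\ref{lem:ne}(2). This is impossible. So the bound $Z$ grows by at most
$-e+\gamma$ in this step, which preserves (i).

Consider step 5 or 6, where $j$ may exit to $\Mix(i,j,e)$. Let $j$ exit, and let $i$ follow $\rho_i$. Player $i$ is
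content by Lemma~\ref{lem:ne}(2). Players $1$ and $2$ get at least $H$ and have forgone at most $b+\gamma$, so they
are content. Hence $j$ is not content. Let $P_{\mathrm{on}}$ and $P_{\mathrm{ex}}$ be the values of $\pun_j$ after
going on and after exiting. By (ii) and (P1), every value that he has forgone is at most
$\max\{P_{\mathrm{on}},P_{\mathrm{ex}}\}$. Also $\pay_j\ge P_{\mathrm{ex}}$, since he has no moves in the gadget.
Therefore $P_{\mathrm{on}}>\pay_j\ge P_{\mathrm{ex}}$, and going on attains $D_j$. Moreover, by \eqref{eq:mix},
\[
P_{\mathrm{on}}>\pay_j\ge\pun_i(\text{entry of the gadget})+e-\gamma .
\]
The punishment value on the right is at least $0$. By (P1), it is also at least every earlier value of $\pun_i$ on
the play. Applying this to steps 5 and 6 in turn preserves (ii).

At the start of a round $C$ can move to $\mathit{end}$, so $\pun_3\le K+\frac12+\gamma$ there. If $S$ ever exceeded
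$K$, it would first do so at some $r\le K+1$. Then (ii) would give $(2K+3)\gamma\ge\frac12$, which is false. So $C$
stops within $K$ rounds, and $S\le K-1$ because $E$ follows a winning strategy. At $\mathit{end}$, players $1$ and $2$
get at least $K+\frac12$, so they are content by (i). Players $3$ and $4$ are content by (ii). All six players are
content, which is the required contradiction.
\end{proof}

Since $\mathrm P\ne\mathrm{EXPTIME}$, the polynomial dependence on $W/\eps$ in Corollary~\ref{cor:opt} cannot be
replaced by a polynomial dependence on $\log(W/\eps)$.

\section{Conclusions \& Related and Future Work}\label{sec:conc}

\paragraph{Reward machines vs.\ reward schemes -- connections with AI}
The distinction between weak and strong implementation comes from work on taxation in Boolean games \cite{WEKL13},
and the problem solved here is taken from \cite{GNPW24}. Dynamic taxes for players with LTL goals are studied in
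\cite{HGW23}.

The closest work is by Najib and Perelli \cite{NP24}. They use machines that read states, with a budget per round,
and a principal who has a mean-payoff goal and no temporal specification. They reduce their problems to equilibrium
verification in a game where the principal is one more player, and state a $\mathrm P^{\mathrm{NP}}$ upper bound. We
do not use that bound. In the turn-based games of Theorem~\ref{thm:gr1}, states determine actions, and the formula can
be replaced by a large weight for the principal at $\mathit{good}$. On our reading of their definitions, their strong
variant is therefore EXPTIME-hard. This is incompatible with the stated bound unless
$\mathrm{EXPTIME}=\mathrm P^{\mathrm{NP}}$.

\paragraph{Equilibrium design vs.\ implementation -- connections with economic theory}
Promises that are not paid in equilibrium are the central tool of $k$-implementation \cite{MT04}. The simple machine
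in the proof of Corollary~\ref{cor:opt} is in that spirit. In our setting such promises must also fit the budget, and
this is what makes them interact. Incentive equilibria in mean-payoff games \cite{GST16} let the leader choose the
equilibrium, and so correspond to weak implementation.

\paragraph{Equilibrium design vs.\ rational synthesis -- connections with computer science}
Rational synthesis was introduced in \cite{FKL10}, and its non-cooperative form in \cite{KPV16}. For mean-payoff
games, the case of one follower is solved in \cite{FGR20}, and the case of one approximately rational follower in
\cite{BGR21}. Corollary~\ref{cor:synthesis} treats any number of followers, at the price of an error term and of
finite-state leaders.

Several of our tools have earlier sources. The offer game is a quantitative relative of the games of
\cite{CFGR16,COT18}, which track the players who have passed up a winning deviation. Deviation values for reachability
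costs appear in \cite{BGR24}. Analysing finite-state strategies through the convex hulls of their cycles is due to
Velner \cite{Vel14}, who also showed that games with Boolean combinations of mean-payoff conditions are undecidable in
general \cite{Vel15}. Section~\ref{sec:tests} combines this analysis with approachability \cite{Bla56} and with the
attractor decompositions used for parity and energy parity games \cite{Zie98,CD12}. The new step is
Lemma~\ref{lem:complete}, which converts a small amount of money into a margin that does not depend on the machine.

\paragraph{Future work}
Our machines observe actions. If they observe only states, and the states do not determine the actions, then a player
may hold one offer while having passed up a slightly better one. The proof of Lemma~\ref{lem:complete} does not cover
this case. Randomised strategies, stochastic transitions and subgame perfect equilibria also need new ideas, because
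stability is then no longer determined by the payoffs and the best offers along a single play.

\end{document}
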